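\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Exact GUP Entropy from the Vacuum Black Holes of a Single $f(R)$-Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wald's formula and the generalized uncertainty principle (GUP) both correct the Bekenstein-Hawking entropy. In $f(R)$-gravity the first correction is a common factor for all black holes of a given constant curvature, whereas the second depends on the horizon area. Existing attempts to reconcile them alter the GUP argument, postulate a relation between curvature and area, or let the Lagrangian change from one black hole to the next. We prove that none of this is needed. For every analytic GUP there is one $f(R)$ theory, with $f'>0$, that has a static, asymptotically flat vacuum black hole of every sufficiently large area whose Wald entropy equals the usual GUP entropy exactly, including the logarithmic term. These black holes solve the full field equations and have non-constant scalar curvature. We give the leading form of the Lagrangian for the quadratic GUP and for the GUP with a linear term. It is concave and non-analytic at $R=0$, and a known no-hair identity shows that no convex Lagrangian could replace it.
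\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Black hole entropy offers a way of choosing among modified theories of gravity. Wald's formula \cite{Wald} computes it from the Lagrangian, while the generalized uncertainty principle (GUP) predicts corrections to it without reference to any Lagrangian \cite{Adler,Medved}. One may therefore ask which theory has the black holes that the GUP describes.

Hammad \cite{Hammad} posed this question for $f(R)$-gravity. He observed that the GUP correction depends on the horizon area $A$, whereas the Wald correction on a background of constant curvature $R_0$ does not. He removed the mismatch by changing the GUP argument, taking the position uncertainty to be $R_0^{-1/2}$ rather than the size of the black hole. This gives a Lagrangian for each GUP, but it abandons the area-dependent entropy and its logarithmic term.

Later work in $f(R)$-gravity has kept the area dependence by supplying a relation between area and curvature. D'Agostino, Bosso and Luciano \cite{DBL} assume that the horizon curvature is proportional to $1/A$, and their method is applied in Ref.~\cite{Ghifari}. Anand \textit{et al.} \cite{Anand} obtain closed-form Lagrangians by imposing Wald's formula along a chosen curve of Schwarzschild-de Sitter geometries. The field equations are not imposed along that curve, and a fixed Lagrangian admits only isolated points of it. Reference~\cite{Renyi} does solve the field equations, with $f'$ prescribed as a function of the radius, but notes that black holes of different masses then belong to different theories. Families of solutions with modified entropies are available in non-polynomial quasi-topological gravities \cite{BCR,Borissova,Colleaux}, whose Lagrangians involve several curvature invariants. To our knowledge, no $f(R)$ theory has been shown to possess a family of vacuum black holes with the GUP entropy.

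We prove here that such a theory exists for every analytic GUP. The matching is exact, and the relation between curvature and area follows from the field equations. The construction uses the scalar degree of freedom of $f(R)$-gravity. Black holes with scalar hair are known for suitable potentials \cite{Nucamendi,Anabalon}, and designing one potential for a whole family of black holes has been pursued, approximately and numerically, in holography \cite{Gubser}. The inverse problem that arises here has to be solved exactly. We do so with a Lyapunov-Schmidt reduction around the bubble of the critical Lane-Emden equation, a standard tool for elliptic problems \cite{Rey}, followed by a Volterra argument.

Section~\ref{sec:2} recalls the two entropies and states the result. Section~\ref{sec:3} constructs the black holes in five steps. Section~\ref{sec:4} recovers the Lagrangian, which completes the proof, and evaluates it for the two GUPs of Ref.~\cite{Hammad}. Section~\ref{sec:5} discusses the scope of the result. We set $k_B=\hbar=c=1$, so that $l_P^2=G$.

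\section{The Two Entropies and the Matching Problem}\label{sec:2}

The action $(16\pi G)^{-1}\int\dd^4x\sqrt{-g}\,f(R)$ gives the vacuum equations \cite{Felice}
\begin{equation}\label{field}
f'R_{\mu\nu}-\tfrac12fg_{\mu\nu}+(g_{\mu\nu}\Box-\nabla_\mu\nabla_\nu)f'=0 .
\end{equation}
A spherical horizon of area $A$, on which $R=R_h$, has the Wald entropy
\begin{equation}\label{wald}
S_W=\frac{A}{4G}f'(R_h).
\end{equation}
The trace of (\ref{field}) is $3\Box f'=2f-Rf'$. Reference~\cite{Hammad} omits the derivative terms and so finds that $R$ is constant. When they are kept, $R_h$ can vary from one black hole to another within the same theory.

By an analytic GUP we mean an inequality $\Delta x\Delta p\geq\Upsilon(l_P\Delta p)$, with $\Upsilon$ analytic near zero and $\Upsilon(0)>0$. On the branch that reduces to Heisenberg's relation, equality gives $\Delta x\Delta p=\Upsilon(0)\tilde\Upsilon(l_P/\Delta x)$, with $\tilde\Upsilon$ analytic and $\tilde\Upsilon(0)=1$. The usual argument \cite{Medved,Hammad} takes the smallest increase of area to be proportional to $\Delta x\Delta p$, sets $\Delta x=\sqrt{A/\pi}$, and normalizes to the area law. The outcome is $\dd S/\dd A=1/[4G\tilde\Upsilon(\sqrt{\pi G/A})]$, so that for large $A$
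\begin{equation}\label{gup}
S(A)=\frac{A}{4G}+s_1\sqrt A+s_2\ln A+s_0+\sum_{n\geq3}s_nA^{1-n/2}\equiv\frac{A}{4G}\,[1+\omega(A)] ,
\end{equation}
where $s_0$ is an integration constant. If $\omega\equiv0$, general relativity reproduces this entropy. Otherwise $\omega$ has the following property, with an integer $k\geq1$.

\smallskip
\noindent(H) \textit{For large $A$ the function $\omega$ is smooth and nonzero, $\dd\ln|\omega|/\dd\ln A\to-k/2$ for some $k>1/2$, and each higher derivative of $\ln|\omega|$ with respect to $\ln A$ is bounded.}
\smallskip

Our result uses nothing else about the entropy.

\smallskip
\noindent\textbf{Theorem.} \textit{Let $S(A)=A[1+\omega(A)]/4G$ satisfy} (H). \textit{There are a number $A_0$ and a function $f\in C^1(\mathbb R)$, with $f(0)=0$, $f'(0)=1$ and $f'>0$, which is $C^3$ with $f''<0$ for $R\neq0$, such that the following holds. For every $A>A_0$, Eq.~(\ref{field}) has a static, spherically symmetric, asymptotically flat solution, regular on and outside a non-degenerate horizon of area $A$, with $S_W=S(A)$.}
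\smallskip

Here regular means that the metric and the scalar $f'(R)$ are $C^2$, so that (\ref{field}) holds pointwise.

\section{Constructing the Black Holes}\label{sec:3}

The scalar field of our solutions starts from a small positive value on the horizon, crosses zero at a radius $r_1$ that we call the node, and returns to zero from below at infinity. The regions inside and outside the node probe the potential on opposite half-lines, which gives us two free functions. The outer one will meet the condition at infinity up to an error smaller than any power of $1/A$. The inner one will then remove this error.

We say that a smooth function has \textit{bounded derivatives} if each derivative of positive order is bounded. The Landau-Kolmogorov interpolation inequalities give the following fact, which we call (I). If a function of $\tau$, and possibly of parameters in a ball, has bounded derivatives and tends to zero as $\tau\to\infty$, then so do all its derivatives, on any smaller ball. If it is $O(e^{-n\tau})$, its derivatives are $O(e^{-n'\tau})$ for every $n'<n$. We write $C_b^n$ for the $C^n$ functions on $[0,\infty)$ that are bounded together with their first $n$ derivatives.

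\subsection{Passing to the Einstein frame}

Let $\varsigma=\pm1$ be the sign of $\omega$, and put
\begin{equation}\label{conf}
f'(R)=\Phi=e^{2\varsigma\phi/\sqrt3},\qquad \hat g_{\mu\nu}=\Phi g_{\mu\nu},\qquad U(\phi)=\frac{f-Rf'}{4f'^2}.
\end{equation}
The Lagrangian becomes $\hat R-2(\partial\phi)^2+4U(\phi)$ \cite{Felice}. For $\dd\hat s^2=-NE^2\dd T^2+\dd r^2/N+r^2\dd\Omega^2$ and $h=rNE$, its field equations are
\begin{equation}\label{ode}
E_r=r\phi_r^2E,\qquad h_r=E(1+2r^2U),\qquad (rh\phi_r)_r=-r^2E\,U'(\phi).
\end{equation}
The angular Einstein equation follows from the Bianchi identity. Multiplying $E$ and $h$ by a common constant only rescales $T$.

Suppose that the horizon lies at $r=r_h$ and that $\phi=a$ there. It has area $A$ in the metric $g$, and entropy $S_W=S(A)$, if
\begin{equation}\label{data}
a=\tfrac{\sqrt3}{2}\,|\ln(1+\omega(A))|,\qquad 4\pi r_h^2=A\,[1+\omega(A)] .
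\end{equation}
By (H), $\tau=-\ln a$ can replace $A$ as the label of the large black holes. The function $\ln r_h(\tau)$ has bounded derivatives, and its slope tends to $1/k$. We must find one potential $U$ for which the horizon data (\ref{data}) give an asymptotically flat solution for every large $\tau$.

We fix an arbitrary length $L$, use it as our unit, and seek $U$ with $U(0)=0$ in the form
\begin{equation}\label{pot}
U'(\phi)=\begin{cases}\lambda\phi\,[1+v(-\ln\phi)]\,/\,r_h(-\ln\phi)^2, & \phi>0,\\[2pt] 3\phi^5\,[1+w(-\ln|\phi|)], & \phi<0.\end{cases}
\end{equation}
The constant $\lambda>0$ and the decaying functions $w$ and $v$ will be chosen in that order. We shall use the exponents
\begin{equation}
\nu=1+2/k>1,\qquad s=2-1/k\in(0,2),
\end{equation}
and, for $0<N<1$, the functions
\begin{equation}\label{Jc}
J(N)=\frac{1-N}{|\ln N|},\qquad c(N)=J(N)-\frac{1-N}{4}.
\end{equation}

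\subsection{From the horizon to the node}

In the inner region we take the field as the independent variable, which makes the solution depend analytically on the potential. Put $\phi=a(1-t)$ with $0\leq t\leq1$, and
\[
x=r/r_h,\qquad Q=-r\phi_r/a,\qquad \gamma(t)=r_h^2U'(\phi)/a,\qquad Z=1+2a^2x^2\int_t^1\gamma .
\]
We measure $h$ in units of $r_h$, set $E=1$ on the horizon, and write $y=hQ$. Then (\ref{ode}) becomes, for $Y=(\ln x,\ln E,h,y)$,
\begin{equation}\label{inner}
Y_t=\frac1Q\left(1,\;a^2Q^2,\;xEZ,\;x^3E\gamma\right),\qquad Y(0)=0,\qquad Q=\frac yh .
\end{equation}
A subscript $1$ denotes a value at the node $t=1$, so that $N_1=h_1/(x_1E_1)$. Two functions of $Y_1$ will be needed:
\begin{equation}\label{Xi}
B=\frac{N_1Q_1}{J(N_1)},\qquad \Xi=c(N_1)\,x_1B^{1/k}.
\end{equation}

The limit of large black holes, marked by a star, is $a=0$ and $\gamma_*=\lambda(1-t)^\nu$. There $E=1$ and $h=x-1$, and $u=1-t$ is the solution, regular at $x=1$, of
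\begin{equation}\label{test}
[x(x-1)u_x]_x=-\lambda x^2u^\nu,\qquad u(1)=1 .
\end{equation}
In the variable $\xi=\lambda(x-1)$, this equation tends to $(\xi u_\xi)_\xi=-u^\nu$ as $\lambda\to\infty$. In the limiting equation $-\xi u_\xi$ is positive and increasing while $u>0$, so $u$ reaches zero at a finite $\xi$ with nonzero slope. By continuous dependence, (\ref{test}) has a node for all large $\lambda$, and $Q_*=-xu_x$ is a positive $C^1$ function of $t\in[0,1]$. Moreover, as $\lambda\to\infty$, $x_1\to1$, while $\lambda N_1$ and $N_1Q_1=y_1/x_1$ have positive limits. Hence $c(N_1)\to-1/4$, $B\to\infty$ and $|\Xi_*(\lambda)|\to\infty$. We can therefore fix a large $\lambda$ with
\begin{equation}\label{nondeg}
\frac{\dd}{\dd\lambda}\left[\lambda^{1/2}\,\Xi_*(\lambda)\right]\neq0 .
\end{equation}

\noindent\textbf{Lemma 1.} \textit{(a) Problem (\ref{inner}) has a solution $Q>0$ that depends analytically on $(a^2,\gamma)$ near $(0,\gamma_*)$, when $Q$ and $\gamma$ are both taken in $C^0[0,1]$ or both in $C^1[0,1]$.}

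\textit{(b) For $\gamma$ near $\gamma_*$ in $C^1$, the variation of any smooth function $\Omega(Y_1)$ is}
\begin{equation}\label{kernel}
\delta\Omega=\int_0^1\left[\kappa\ln t+K(t)\right]\delta\gamma(t)\,\dd t ,
\end{equation}
\textit{where $(\kappa,K)\in\mathbb R\times W^{1,1}(0,1)$ is analytic in $(a^2,\gamma)\in\mathbb R\times C^1$ and linear in $\nabla\Omega$.}

\textit{(c) For $\Omega=\Xi$ and $(a^2,\gamma)=(0,\gamma_*)$, we have $\kappa\neq0$.}
\smallskip

\textit{Proof.} (a) Given $Q$, the first two components of (\ref{inner}) give $x$ and $E$ by integration. What remains is
\[
Q-\langle x^3E\gamma/Q\rangle/\langle xEZ/Q\rangle=0,\qquad\text{where}\quad \langle F\rangle(t)=\int_0^1F(tt')\,\dd t'.
\]
The left side is an analytic map on $C^0$ and on $C^1$. Its derivative in $Q$ at the starred solution is $1-\mathcal W$, where $\mathcal W\delta Q=n/h$ and $n=\delta y-Q\,\delta h$. Using $y_t-Qh_t=Q_th$, we find
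\[
n_t=-Q_th\,\delta Q/Q+(3y_t-Qh_t)\,\delta\ln x-Q_t\,\delta h .
\]
It follows that $|\mathcal W\delta Q|(t)\leq C\int_0^t|\delta Q|$, so the Neumann series inverts $1-\mathcal W$ on $C^0$. Also, $n_t/t$ is continuous and bounded by $C\|\delta Q\|_{C^0}$, so $\mathcal W$ maps $C^0$ boundedly into $C^1$. The identity $(1-\mathcal W)^{-1}=1+\mathcal W(1-\mathcal W)^{-1}$ then gives invertibility on $C^1$. The implicit function theorem proves (a).

(b) Let $P=(P_1,\dots,P_4)$ solve the adjoint of the linearization of (\ref{inner}), with $P(1)=\nabla\Omega$. Define $\Theta=P\cdot Y_t-2a^2QP_2$. The right side of (\ref{inner}) depends on $h$ and $y$ only through $Q$, so
\[
(P_3)_t=-\Theta/h,\qquad (P_4)_t=\Theta/y .
\]
The derivatives $(P_1)_t$ and $(P_2)_t$ are linear in $P$ with continuous coefficients. The two singular terms of $\Theta_t$ combine into $\Theta(y_t/y-h_t/h)=\Theta Q_t/Q$, so $\Theta_t$ is also linear in $P$ with continuous coefficients. Now set
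\[
\tilde P_3=P_3+\Theta\,(t/h)\ln t,\qquad \tilde P_4=P_4-\Theta\,(t/y)\ln t ,
\]
noting that $t/h$ and $t/y$ are in $C^1$. The vector $(P_1,P_2,\tilde P_3,\tilde P_4,\Theta)$ obeys a linear system whose coefficients are polynomials in $\ln t$ with continuous coefficients. These lie in $L^2$, so the solution lies in $W^{1,2}(0,1)$ and depends analytically on the parameters.

Since $P=O(\ln t)$ and $\delta Y=O(t)$, integrating $(P\cdot\delta Y)_t$ leaves no boundary term at $t=0$. The kernel of $\delta\Omega$ is therefore
\[
P_4\,x^3E/Q+2a^2\int_0^tP_3\,x^3E/Q\;\dd t' .
\]
For $F\in W^{1,2}$ we have $[F-F(0)]\ln t\in W^{1,1}$. This gives (\ref{kernel}), with $\kappa=\Theta(0)/\gamma(0)$.

(c) Replace the condition $u(1)=1$ in (\ref{test}) by $u(1)=\alpha$, so that the horizon moves to $t=1-\alpha$. At $\alpha=1$ the derivative $\partial_\alpha Y$ solves the homogeneous linearized system. It equals $Y_t+O(t)$ near $t=0$, because $Y(1-\alpha;\alpha)=0$. The pairing $P\cdot\partial_\alpha Y$ is constant, and evaluating it at both ends gives $\Theta(0)=\partial_\alpha\Xi$. Rescaling $u$ shows that $\Xi=\alpha^{1/k}\,\Xi_*(\lambda\alpha^{2/k})$, whose derivative at $\alpha=1$ is nonzero by (\ref{nondeg}). $\square$

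\subsection{From the node to infinity}

Suppose that $r_1$, $N_1$ and $q_1=-r_1\phi_r(r_1)>0$ are given at the node, with $N_1$ in a fixed compact subset of $(0,1)$. Define
\begin{equation}\label{bdef}
J=J(N_1),\qquad m=1-N_1,\qquad b=N_1q_1/J,\qquad \beta=-\ln b,\qquad \eta=b^2r_1 .
\end{equation}
Put $\phi=-bu$ and $b^2r=X=\eta+z$, with $z\geq0$. We normalize $E(r_1)=1$ and measure $h$ in units of $b^{-2}$. Equations (\ref{ode}) become the case $\mu=0$ of
\begin{gather}
j=Xhu_z,\qquad j_z=-\Sigma,\qquad \Sigma=X^2E\,[F(u)+\mu\chi(z)],\qquad F(u)=3u^5[1+w(\beta-\ln u)],\nonumber\\
(\ln E)_z=\frac{b^2j^2}{Xh^2},\qquad h_z=E\Big[1+2b^2X^2\int_0^uF\Big],\label{outer}\\
u(0)=0,\qquad j(0)=\eta J,\qquad E(0)=1,\qquad h(0)=\eta N_1 .\nonumber
\end{gather}
The auxiliary source $\mu\chi$ is included so that a decaying solution always exists. We shall later make $\mu$ vanish.

For $\eta=b=w=\mu=0$ the scalar equation is $\nabla^2u+3u^5=0$ in $\mathbb R^3$. It has the bubble solution $u_0$, whose linearized equation has the scaling mode $\psi$:
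\[
u_0=(1+z^2)^{-1/2},\qquad \psi=u_0+2z(u_0)_z=(1-z^2)u_0^3 .
\]
We take $\chi$ smooth, supported in $[\frac14,\frac12]$, and normalized by $\int z^2\psi\chi\,\dd z=1$. We also define
\begin{equation}\label{Ldef}
\mathcal Lw(\beta)=3\int_0^\infty z^2\psi\,u_0^5\;w(\beta-\ln u_0)\,\dd z,\qquad \|w\|_\beta=\max_{i\leq2}\,\sup_{\beta'\geq\beta-1}|w^{(i)}(\beta')| .
\end{equation}

\noindent\textbf{Lemma 2.} \textit{Let $w$ have bounded derivatives, and let $\epsilon=\eta+b^2+\|w\|_\beta$ be small. There is a value $\mu=\mu[w](\eta,N_1,\beta)$ for which (\ref{outer}) has a solution with $0<u\leq2u_0$ for all $z>0$. On this solution $E$ has a positive limit and $N=1-\mathrm{const}/r+O(r^{-2})$. The function $\mu$ has bounded derivatives in $(\ln\eta,N_1,\beta)$, and}
\begin{align}
\mu[w]&=\eta\,c(N_1)-\mathcal Lw(\beta)+O(\epsilon^2+b^2),\label{mu1}\\
\mu[w+\tilde w]-\mu[w]&=-\mathcal L\tilde w(\beta)+O\big((\epsilon+\|\tilde w\|_\beta)\|\tilde w\|_\beta\big)\label{mu2}
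\end{align}
\textit{when $\|\tilde w\|_\beta$ is small.}
\smallskip

\textit{Proof.} The function
\[
\zeta(z)=\eta J\int_0^z\frac{\dd z'}{X'(X'-\eta m)},\qquad X'=\eta+z',
\]
increases from $0$ to $1$, by the definition of $J$. It is comparable to $z/X$, and $1-\zeta=O(\eta/X)$. Write $u=\zeta u_0\tilde u$, and take $(\tilde u,\mu)$ near $(1,0)$ in $C_b^0\times\mathbb R$ as the unknowns.

We first eliminate the metric. Put $j=\eta J-\int_0^z\Sigma$, so that $|j|\leq C[\eta+\min(X^3,1)]$. The integrals that multiply $b^2$ in the integrated equations for $\ln E$ and $h$ are then uniformly bounded. Substituting the first equation into the second gives a contraction on $C_b^0$ for $E$ and $H=h/(X-\eta m)$. Both equal $1+O(b^2)$, and their derivatives in the unknowns and in $w$ are $O(b^2)$.

Next let $I(z)=\int_z^\infty\dd z'/(X'h)$ and $\mathcal G(z,z')=[1-I(z_<)/I(0)]\,I(z_>)$, where $z_<$ and $z_>$ are the smaller and the larger argument. The remaining equations are
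\begin{equation}\label{LS}
\tilde u=\frac1{\zeta u_0}\int_0^\infty\mathcal G(z,z')\Sigma(z')\,\dd z',\qquad \int_0^\infty I\,\Sigma\,\dd z=\eta J\,I(0).
\end{equation}
The first says that $u$ solves the scalar equation and vanishes at both ends. The second says that its flux at $z=0$ is $\eta J$.

Setting $E=H=1$ changes (\ref{LS}), and its first derivatives, by $O(b^2)$. In that case $I=(1-\zeta)/(\eta J)=X^{-1}[1+O(\eta/X)]$. Treating $z'>z$ and $z'<z$ separately, we obtain
\[
\left|\frac{\mathcal G(z,z')\,X'^2\zeta(z')^5}{\zeta(z)}-\frac{z'^2}{z_>}\right|\leq\frac{C\eta X'}{\eta+z_>},\qquad \int_0^\infty\frac{X'u_0(z')^5}{\eta+z_>}\,\dd z'\leq Cu_0(z).
\]
The same bound holds without the factor $\zeta(z')^5$ on the support of $\chi$. Thus (\ref{LS}) differs by $O(\epsilon)$, together with its first derivatives in the unknowns, from
\[
\tilde u=\frac1{u_0}\int_0^\infty\frac{z'^2}{z_>}\,(3u_0^5\tilde u^5+\mu\chi)\,\dd z',\qquad \int_0^\infty z\,(3u_0^5\tilde u^5+\mu\chi)\,\dd z=1 .
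\]
This limiting system is solved by $(\tilde u,\mu)=(1,0)$.

Its linearization is a compact perturbation of the identity, because the integral operator sends bounded sets to equicontinuous sets that converge uniformly at infinity. An element of its kernel gives a regular, decaying $\delta u=u_0\delta\tilde u$ with
\[
\nabla^2\delta u+15u_0^4\,\delta u+\delta\mu\,\chi=0,\qquad \delta u(0)=0 .
\]
Pairing with $\psi$ gives $\delta\mu=0$, and then $\delta u(0)=0$ gives $\delta u=0$. The linearization is therefore invertible. The contraction principle yields a locally unique solution of (\ref{LS}), with $\tilde u-1$ and $\mu$ of order $\epsilon$. At large $z$ we have $u_z=O(z^{-2})$, $E=E_\infty+O(z^{-2})$ and $h_z=E_\infty+O(z^{-2})$, which gives the stated form of $N$.

The logarithms of $X$, $X-\eta m$, $\eta J$ and $\zeta$ have bounded derivatives in $(\ln\eta,N_1)$ at fixed $z$, uniformly in $z$. Products, quotients and integrals of positive functions inherit this property, so $I$ and $\mathcal G$ have it. The function $w$ enters only through $w(\beta-\ln u)$ and an average of its translates. Every derivative of our equations is thus controlled by the same integrals as the equations themselves. Since the linearization has a uniformly bounded inverse, $\mu$ has bounded derivatives.

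The derivative of (\ref{LS}) in the direction $\tilde w$ differs from its limiting value by $O(\epsilon\|\tilde w\|_\beta)$, where we use $\zeta^5|\ln\zeta|\leq C\eta/X$. In the limit, pairing with $\psi$ gives $\delta\mu=-\mathcal L\tilde w$. Integrating along the segment from $w$ to $w+\tilde w$ proves (\ref{mu2}).

For (\ref{mu1}) we may set $E=H=1$, at the cost of $O(b^2)$, and use an identity of Pohozaev type \cite{Pohozaev}. Direct differentiation gives
\[
\big(j^2/h+ju+X^3u^6\big)_z=-X^2(u+2Xu_z)(3u^5w+\mu\chi)-\eta mXu_z^2 ,
\]
and hence
\begin{equation}\label{poh}
\int_0^\infty X^2(u+2Xu_z)(3u^5w+\mu\chi)\,\dd z=\frac{\eta J^2}{N_1}-\eta m\int_0^\infty Xu_z^2\,\dd z .
\end{equation}
From $u_z=j/(Xh)$ we have $u_z=\zeta_z+(u_0)_z+O(\epsilon u_0^2)$, with $\zeta_z=O(\eta/X^2)$. More precisely, $u_z-\zeta_z$ is also $O(\min(X,X^{-2}))$. The left side of (\ref{poh}) is therefore $\mu+\mathcal Lw+O(\epsilon^2)$. On the right the cross term between $\zeta_z$ and $u_z-\zeta_z$ contributes $O(\eta^2)$, while
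\[
m\int_0^\infty X\zeta_z^2\,\dd z=\frac{J^2}{N_1}-J,\qquad \int_0^\infty z\,(u_0)_z^2\,\dd z=\frac14 .
\]
The right side is thus $\eta(J-m/4)+O(\epsilon^2)$, which proves (\ref{mu1}). $\square$

\subsection{Matching to all orders}

With the potential (\ref{pot}), the inner source of the black hole labeled by $\tau$ is
\begin{equation}\label{gam}
\gamma=\gamma_\tau(t)\,[1+v(\tau+\theta)],\qquad \gamma_\tau(t)=\lambda(1-t)\frac{r_h(\tau)^2}{r_h(\tau+\theta)^2},\qquad \theta=-\ln(1-t).
\end{equation}
Because the slope of $\ln r_h$ tends to $1/k$, we have $\gamma_\tau\to\gamma_*$ in $C^1[0,1]$, and each $\tau$-derivative of $\gamma_\tau$ is bounded in $C^1$. Lemma 1 therefore applies for large $\tau$ and small $v$. It supplies the data of Lemma 2 through $r_1=r_hx_1$ and $q_1=aQ_1$, so that $b=aB$.

Take first $v=0$. The endpoint $Y_1$ then has bounded derivatives in $\tau$ and tends to $Y_{1*}$. By (I), $\dd\beta/\dd\tau\to1$, so we can label this reference family by $\beta$. Denote its data by $\bar r(\beta)$, $\bar N(\beta)$ and $\bar\eta(\beta)=e^{-2\beta}\bar r(\beta)$. The slope of $\ln\bar r$ tends to $1/k$, and that of $\ln\bar\eta$ to $-s$.

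Let $\mathcal S^n$ be the class of smooth functions of large $\beta$ which, with all their derivatives, are $O(e^{-n'\beta})$ for every $n'<n$. Thus $\bar\eta\in\mathcal S^s$. An integration by parts and a Beta integral give
\begin{equation}
\mathcal Le^{-\xi\beta}=\frac{3\sqrt\pi}{8}\,\frac{\xi\,\Gamma\!\left(\frac{3+\xi}2\right)}{\Gamma\!\left(4+\frac\xi2\right)}\;e^{-\xi\beta}.
\end{equation}
For $\mathrm{Re}\,\xi>0$ this multiplier is holomorphic and nonzero, and its reciprocal grows only polynomially on vertical lines. It follows that $\mathcal L$ has a right inverse on $\mathcal S^n$ for each $n>0$. Indeed, we cut the given function off at small $\beta$, divide its Laplace transform by the multiplier, and invert along any line $0<\mathrm{Re}\,\xi<n$. The cutoff is harmless because $\mathcal Lw(\beta)$ involves only arguments $\geq\beta$.

Define the residual $\mathcal R[w](\beta)=\mu[w](\bar\eta,\bar N,\beta)$, which has bounded derivatives for $w\in\mathcal S^s$. By (\ref{mu1}) and (I), $\mathcal R[0]\in\mathcal S^s$. Set
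\[
w_n=\mathcal L^{-1}\mathcal R[w_1+\dots+w_{n-1}] .
\]
If the residual on the right is in $\mathcal S^{ns}$, then $w_n\in\mathcal S^{ns}$, and (\ref{mu2}) with (I) puts the next residual in $\mathcal S^{(n+1)s}$. As in Borel's lemma, we sum the $w_n$ after multiplying them by cutoffs that switch on sufficiently far out. This gives $w\in\mathcal S^s$ with $w-w_1-\dots-w_n\in\mathcal S^{(n+1)s}$ for all $n$. One more use of (\ref{mu2}) and (I) shows that
\begin{equation}\label{flat}
\mathcal R[w]\in\mathcal S^n\quad\text{for every }n .
\end{equation}
The function $w$ is fixed from now on.

We also need $\mu$ away from the reference family. For any endpoint $Y_1$ in a small ball around $Y_{1*}$, define
\[
\mathcal B(\tau,Y_1)=x_1B^{1/k}\,\mu/\eta .
\]
Apply (\ref{mu1}) to these data and to the reference data with the same $\beta$, and subtract. By (\ref{flat}), and since $0<s<2$,
\[
\mu=\eta\,c(N_1)-\bar\eta(\beta)\,c(\bar N(\beta))+O(e^{-s'\tau})\quad\text{for some }s'>s .
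\]
By (I), the remainder divided by $\eta$ tends to zero with all its derivatives. Furthermore,
\[
\frac{\bar\eta(\beta)}{\eta}=\frac{\bar r(\beta)}{r_1}\longrightarrow\frac{x_{1*}}{x_1}\left(\frac{B_*}{B}\right)^{1/k},
\]
because the reference black hole with the same $b$ has horizon value $aB/B_*$, up to a factor tending to one. Using (I) again, we conclude that $\mathcal B$ has bounded derivatives and that
\begin{equation}\label{limit}
\mathcal B(\tau,Y_1)\longrightarrow\Xi(Y_1)-\Xi_*\qquad(\tau\to\infty),
\end{equation}
with all derivatives.

\subsection{Exact matching}

It remains to choose $v$ so that $\mathcal B=0$ for every large $\tau$. For a small $V\in C_b^0$, let $\mathcal F(\tau,V)$ be the value of $\mathcal B$ at the endpoint produced by $\gamma=\gamma_\tau[1+V(\theta)]$. The map $V\mapsto\gamma_\tau V$ is bounded from $C_b^0$ to $C^0[0,1]$ and from $C_b^1$ to $C^1[0,1]$, since $\gamma_\tau/(1-t)$ and $\partial_t\gamma_\tau$ vanish at $t=1$. By Lemma 1(a), $\mathcal F$ has bounded derivatives for large $\tau$ and $V$ in a small ball of $C_b^0$. By (\ref{flat}), $\mathcal F(\tau,0)$ and its $\tau$-derivatives decay faster than any exponential. With $v_\tau=v(\tau+\cdot)$, the equation to be solved is
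\begin{equation}\label{goal}
\mathcal F(\tau,v_\tau)=0 .
\end{equation}

Let $e_1(\theta)=\int_\theta^\infty e^{-\theta'}\dd\theta'/\theta'$, which behaves as $-\ln\theta$ near zero. For $V$ small in $C_b^1$, Lemma 1(b) written in the variable $\theta$ gives
\begin{equation}\label{DF}
D_V\mathcal F[\delta V]=\int_0^\infty\left[-\tilde\kappa\,e_1(\theta)+\tilde K(\theta)\right]\delta V(\theta)\,\dd\theta .
\end{equation}
Here $\tilde\kappa=\lambda\kappa$ and $\tilde K\in W^{1,1}(0,\infty)$ have bounded derivatives in $(\tau,V)$, with $V\in C_b^1$. By (\ref{limit}) and Lemma 1(c), $|\tilde\kappa|$ is bounded away from zero for large $\tau$ and small $V$.

Suppose that $v$ is $C^2$ and decays exponentially, together with $v'$ and $v''$. Then $\mathcal F(\tau,v_\tau)$ is $C^2$ in $\tau$, and
\[
\frac{\dd^2}{\dd\tau^2}\mathcal F(\tau,v_\tau)=D_V\mathcal F[v_\tau'']+D_V^2\mathcal F[v_\tau',v_\tau']+2\,\partial_\tau D_V\mathcal F[v_\tau']+\partial_\tau^2\mathcal F .
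\]
Only the first term contains $v''$. We insert (\ref{DF}) in it and integrate the $\tilde K$ part by parts. The result has the form
\begin{equation}\label{semi}
\frac{\dd^2}{\dd\tau^2}\mathcal F(\tau,v_\tau)=\tilde\kappa\left[(1+\mathcal D)v'-\mathcal N(\tau,v_\tau)\right],\qquad \mathcal D\varphi(\tau)=-\int_0^\infty e_1(\theta)\,\varphi'(\tau+\theta)\,\dd\theta .
\end{equation}
The function $\mathcal N$ has bounded derivatives for large $\tau$ and $V$ in a small ball of $C_b^1$. Its value $\mathcal N(\tau,0)=-\partial_\tau^2\mathcal F(\tau,0)/\tilde\kappa$ decays faster than any exponential, as does its $\tau$-derivative.

The operator $\mathcal D$ multiplies $e^{-\xi\tau}$ by $\ln(1+\xi)$. Comparing Laplace transforms shows that, on $C^1$ functions that decay exponentially with their derivative, $1+\mathcal D$ has the right inverse
\[
\mathcal T\varphi(\tau)=\int_0^\infty\varrho(\theta)\,\varphi(\tau+\theta)\,\dd\theta,\qquad \varrho(\theta)=\int_0^\infty\frac{e^{-n-\theta}\,\theta^{n-1}}{\Gamma(n)}\,\dd n .
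\]
The kernel $\varrho$ is positive, and
\begin{equation}\label{gain}
\int_0^\infty\varrho(\theta)\,e^{-\sigma\theta}\,\dd\theta=\frac1{1+\ln(1+\sigma)} .
\end{equation}
The operator $\mathcal T$ commutes with differentiation. By (\ref{gain}), its norm for the weight $e^{\sigma\tau}$ tends to zero as $\sigma\to\infty$.

For $\sigma\geq1$, consider the unit ball of $C^2[\tau_0,\infty)$ in the norm $\|v\|_{(\sigma)}=\max_{i\leq2}\sup_\tau e^{\sigma\tau}|v^{(i)}(\tau)|$, and the map
\begin{equation}\label{map}
v\longmapsto-\int_\tau^\infty\mathcal T\big[\mathcal N(\cdot,v_\cdot)\big](\tau')\,\dd\tau' .
\end{equation}
If $v$ and $\bar v$ lie in the ball, then $\mathcal N(\tau,v_\tau)-\mathcal N(\tau,\bar v_\tau)$ and its $\tau$-derivative are bounded by $Ce^{-\sigma\tau}\|v-\bar v\|_{(\sigma)}$. The constant $C$ is independent of $\sigma$ and of large $\tau_0$. The Lipschitz constant of (\ref{map}) is thus at most $C/[1+\ln(1+\sigma)]$, and we choose $\sigma$ to make this at most $1/2$. We then take $\tau_0$ so large that the image of $v=0$ has norm at most $1/2$. The map is now a contraction of the ball and has a fixed point $v$.

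By (\ref{semi}), $\mathcal F(\tau,v_\tau)$ is an affine function of $\tau$ for this $v$. It tends to zero at infinity, so it vanishes identically, and (\ref{goal}) holds for all $\tau\geq\tau_0$.

Thus $\mu=0$ for every such $\tau$, and the outer solution obeys the true field equations. It shares its Cauchy data with the inner solution at the node, where $U$ is $C^2$. Together they form an asymptotically flat solution of (\ref{ode}) with the horizon data (\ref{data}). Since $Q$ is positive and $C^1$, the functions $\phi$, $E$ and $h$ are $C^2$ in $r$ up to the horizon, where $h$ has a simple zero. The horizon is therefore non-degenerate, and the metric is regular there in Eddington-Finkelstein coordinates.

\section{The Lagrangian Induced by a GUP}\label{sec:4}

We must check that the potential just found comes from a single-valued $f(R)$. Put $\mathcal U(\Phi)=-4\Phi^2U(\phi)$, with $\Phi$ as in (\ref{conf}). The metric $g=\hat g/\Phi$ and the field $\Phi$ solve the equations of the Lagrangian $\Phi R-\mathcal U(\Phi)$. One of these equations is $R=\mathcal U'(\Phi)$, that is,
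\begin{equation}\label{R}
R=-\Phi\,(8U+2\sqrt3\,\varsigma U'),\qquad \frac{\dd R}{\dd\Phi}=-(3U''+6\sqrt3\,\varsigma U'+8U).
\end{equation}
By (\ref{pot}), $U'/\phi>0$, and $\phi U''/U'$ tends to $\nu$ as $\phi\to0^+$ and to $5$ as $\phi\to0^-$. The term $3U''$ is thus positive and dominant for small $\phi\neq0$. Hence $R(\Phi)$ is continuous and strictly decreasing near $\Phi=1$, and we may define
\begin{equation}
f(R)=R\,\Phi(R)-\mathcal U(\Phi(R)).
\end{equation}
This function has $f(0)=0$ and $f'=\Phi>0$. It is $C^3$ with $f''<0$ for $R\neq0$, because $v$ and $w$ are $C^2$. After increasing $\tau_0$ if necessary, all our solutions stay within the interval where $f$ has been defined, and outside it we extend $f$ in any way that keeps these properties.

The remaining equations of the Lagrangian $\Phi R-\mathcal U$ are now exactly (\ref{field}). The metric $g$ is asymptotically flat, since $\Phi=1+O(1/r)$. By (\ref{data}), its horizon has area $A$ and $f'(R_h)=1+\omega(A)$. Equation (\ref{wald}) gives $S_W=S(A)$, and the theorem is proved.

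The leading behavior of $f$ is explicit. Equations (\ref{data}), (\ref{pot}) and (\ref{R}) give the relation between horizon curvature and area,
\begin{equation}\label{RA}
R_h=-\frac{12\pi\lambda\,\omega(A)}{A}\,[1+o(1)] .
\end{equation}
It takes the place of the relation $R_h\propto1/A$ assumed in Ref.~\cite{DBL}. Together with $f'(R_h)=1+\omega(A)$, it determines $f$ to leading order for $\varsigma R<0$. For the other sign of $R$, which is probed outside the node, the leading form is the same for every GUP:
\begin{equation}\label{univ}
f(R)=R-\frac{5}{3\sqrt3}\left(\frac{L^2}{6\sqrt3}\right)^{1/5}|R|^{6/5}\,[1+o(1)]\qquad(\varsigma R\to0^+).
\end{equation}

Consider first the quadratic GUP, $\Delta x\Delta p\geq1+\alpha^2l_P^2\Delta p^2$ with $\alpha>0$. Its entropy is Eq.~(7) of Ref.~\cite{Hammad}, which was regarded there as incompatible with $f(R)$-gravity. It has $\omega\simeq-\pi\alpha^2(G/A)\ln(A/G)$, so $k=2$ and $\varsigma=-1$. The theorem reproduces this entropy in full, with
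\begin{equation}\label{quad}
f(R)=R-\alpha\sqrt{\frac{G}{54\lambda}}\;R^{3/2}\sqrt{\ln\frac1{GR}}\;[1+o(1)]\qquad(R\to0^+).
\end{equation}

The second GUP of Ref.~\cite{Hammad} contains a linear term. The usual argument gives $\omega\simeq d/\sqrt A$, where $d$ is a length of order $\alpha l_P$ and is positive for $\alpha>0$. Now $k=1$ and $\varsigma=1$, and
\begin{equation}\label{lin}
f(R)=R-\frac34\left(\frac{d^2}{12\pi\lambda}\right)^{1/3}|R|^{4/3}\,[1+o(1)]\qquad(R\to0^-).
\end{equation}

These Lagrangians violate the usual stability condition $f''>0$ \cite{Dolgov,Felice}. No other construction could avoid this, as the known no-hair argument shows \cite{Sudarsky,Sotiriou,Canate}. Equations (\ref{ode}) imply
\[
\big[E\,(N\phi_r^2+2U)\big]_r=-(1+3N)\,E\phi_r^2/r .
\]
Integrate this from the horizon to infinity, on a solution with $f'>0$ that tends to the flat vacuum $R=0$, where $f(0)=0$ and $f'(0)=1$. Either $\phi$ is constant, in which case $S_W=A/4G$, or $U>0$ on the horizon. By (\ref{conf}), the second case means that $f(R_h)>R_hf'(R_h)$, which is impossible for a convex $f$ with $f(0)=0$. A corrected entropy for static, spherical, asymptotically flat vacuum black holes therefore requires a non-convex Lagrangian.

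\section{Conclusion and Discussion}\label{sec:5}

We have shown that the GUP entropy and the Wald entropy of $f(R)$-gravity can agree exactly without any change to the GUP argument. One Lagrangian serves for all sufficiently large black holes, and each of them solves its full vacuum equations. The conflict found in Ref.~\cite{Hammad} is a feature of the constant-curvature solutions. Combined with the no-hair identity, our theorem answers the question for the asymptotically flat spherical black holes considered here: every analytic GUP is realized by a concave $f$, and no corrected entropy is realized by a convex one.

The result has definite limits. The threshold $A_0$ is not explicit, so we say nothing about Planck-size remnants. The theory is not unique, because $\lambda$ and $L$ involve choices and $f$ is free outside a small interval around $R=0$. It also admits the Schwarzschild solution, with the uncorrected entropy, and it is the branch with non-constant curvature that carries the GUP entropy. On that branch the scalar cloud extends to a radius of order $L/b^2$, far beyond the horizon. We have matched the entropy as a function of area, and we make no claim about the temperature as a function of mass or about dynamical stability. Since $f''<0$, these theories should not be taken as viable cosmological models.

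Because only (H) was used, the theorem also covers corrections to $A/4G$ that are proportional to $A^{n}$ for any real $n<3/4$. Slower decay of $\omega$, rotation and de Sitter asymptotics are not treated here.

\end{document}
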